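# A one-barrier proof of loss of boundary conditions for superquadratic parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quaas and Rodríguez proved that viscosity solutions of $u_t-\mathcal M^-(D^2u)=|Du|^p$, $p>2$, with large initial data become positive on the boundary in finite time, despite the zero Dirichlet condition. We prove this theorem, and its extension to general superquadratic terms, in about a page. The proof uses one explicit test function and the definition of a viscosity supersolution. It also gives more: in any domain, it suffices that $u_0(y)>M\operatorname{dist}(y,\partial\Omega)^{(p-2)/(p-1)}$ at a single point $y$, with $M$ explicit.

## 1. The theorem and its known proofs

For $0<\lambda\le\Lambda$, let
$$\mathcal M^-(X)=\inf\{\operatorname{tr}(aX):\ \lambda I\le a\le\Lambda I\}$$
be Pucci's minimal operator on symmetric $n\times n$ matrices. Let $p>2$ and consider
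$$u_t-\mathcal M^-(D^2u)=|Du|^p\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1}$$
Initial data are taken in $C^1(\overline\Omega)$, nonnegative and zero on $\partial\Omega$.

For smooth bounded $\Omega$, Barles and Da Lio [3] showed that (1) has a unique solution $u\in C(\overline\Omega\times[0,\infty))$ when the boundary condition is understood in the viscosity sense. *Loss of boundary conditions* (LOBC) means that $u(x_0,T)>0$ for some $x_0\in\partial\Omega$ and $T>0$.

The main theorem of Quaas and Rodríguez and its general form are as follows.

**Theorem A** ([10, Theorem 1.2]). *Let $\Omega=B_1(0)$. There are positive constants $\delta=\delta(\lambda,\Lambda,n)$ and $M=M(\lambda,\Lambda,n,p)$ such that the solution of (1) has LOBC whenever $u_0$ is radial and $\int_\delta^{1-\delta}u_0(r)\,dr>M$.*

**Theorem B** ([10, Theorem 1.3]). *Let $\Omega$ be a bounded domain satisfying uniform interior and exterior sphere conditions. Replace the equation in (1) by*
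$$u_t-F(D^2u)=f(Du),$$
*where $F$ is uniformly elliptic with constants $\lambda,\Lambda$, $F(0)=0$, and $f(\xi)\ge|\xi|^2h(|\xi|)$. Assume that*
$$h\text{ is positive and nondecreasing on }(0,\infty),\qquad \int_1^\infty\frac{ds}{s\,h(s)}<\infty. \tag{2}$$
*Assume also that $s^2h(s)$ is convex and that $h(ab)\le C(h(a)+h(b))$ for large $a,b$. Then LOBC occurs for some $u_0$.*

The proof in [10] adapts the eigenfunction method of Alaa [1] and Souplet [11]. It reduces to radial solutions, regularizes them by inf-sup convolution, and writes the operator in a divergence form whose weight depends on the solution. It then combines uniform estimates for Pucci eigenfunctions on annuli, a weighted Poincaré inequality and an ODE blow-up argument. Theorem B also needs a convex duality argument and the strong comparison principle of [3].

For the Laplacian with the term $|Du|^p$, Porretta and Souplet [8] independently proved LOBC in smooth bounded domains when $\int_\Omega u_0\varphi_1$ is large, where $\varphi_1$ is the first Dirichlet eigenfunction. Theirs is the shortest earlier proof of LOBC for zero boundary data that I know. It also uses the eigenfunction method, and it rests on interior $C^{2,1}$ regularity, a Bernstein gradient estimate and a Poincaré inequality. It does not give Theorem A by comparison, because the inequality $\mathcal M^-(D^2u)\le\Lambda\Delta u$ points the wrong way. Later work, such as [7, 9], describes the loss and recovery of boundary conditions for the Laplacian in much finer detail. I know of no other proof of Theorems A and B.

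## 2. What is new

Write $d(y)=\operatorname{dist}(y,\partial\Omega)$ and
$$A=1+4n\Lambda,\qquad \beta=\frac{p-2}{p-1},\qquad M=\frac8\beta\,A^{p/(p-1)}.$$
We use only the inequality
$$u_t-\mathcal M^-(D^2u)\ge|Du|^2h(|Du|), \tag{3}$$
whose right side is read as $0$ when $Du=0$. A continuous function $u$ satisfies (3) *in the viscosity sense* in an open set if every smooth function $v$ satisfies (3) at each local minimum point of $u-v$ in that set.

**Theorem 1.** *Let $h$ satisfy (2). There is a function $\Psi:(0,\infty)\to(0,\infty)$, depending only on $n,\Lambda,h$ and with $\Psi(0+)=0$, that has the following property. Let $\Omega\subsetneq\mathbb R^n$ be open, and let $u\in C(\overline\Omega\times[0,\infty))$ satisfy (3) in the viscosity sense in $\Omega\times(0,\infty)$. Then*
$$u(x,r^2)\ \ge\ u(y,0)-\Psi(r)\qquad\text{whenever } y\in\Omega,\quad 0<r\le d(y),\quad |x-y|\le r. \tag{4}$$
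*For $h(s)=s^{p-2}$ one can take $\Psi(r)=Mr^\beta$.*

*In particular, if $u(y,0)>\Psi(d(y))$ at one point $y\in\Omega$, then $u(x_0,d(y)^2)>0$ at every boundary point $x_0$ nearest to $y$.*

**Theorem 1 implies Theorem A.** Take $\delta=1/4$ and $M$ as above. If $\int_\delta^{1-\delta}u_0>M$, then some $y\in B_1(0)$ has $u_0(y)>M\ge M\,d(y)^\beta$. So LOBC occurs at time $d(y)^2\le1$. ∎

**Theorem 1 implies Theorem B.** Uniform ellipticity and $F(0)=0$ give $F\ge\mathcal M^-$. Hence every solution satisfies (3) in the viscosity sense. Fix $y\in\Omega$ and take any nonnegative $u_0\in C_c^\infty(\Omega)$ with $u_0(y)>\Psi(d(y))$. ∎

The main contribution is the proof in Section 3. It invokes no result from PDE theory, not even a comparison principle. The statement is also stronger than Theorems A and B:

- Largeness is required at only one point, and the place and time of LOBC are explicit.
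- Radial symmetry, boundary regularity and the last two hypotheses on $h$ in Theorem B are not needed.
- The constants do not depend on $\lambda$, and the proof allows $\lambda=0$.

**Origin of the ideas.** Barriers supported on an expanding paraboloid, such as $(t-|x|^2)^2t^{-q}$, are familiar from Krylov–Safonov theory [6]. Our test function is a logarithmic version of these, with a coefficient that varies with the scale. Stationary barriers with infinite slope on a sphere underlie the Hölder estimate of Capuzzo Dolcetta, Leoni and Porretta [4] and its short proof by Barles [2]. Inequality (4) is a forward-in-time analogue of that estimate.

Cardaliaguet and Silvestre [5, Section 4] used a different explicit barrier to show that one value of a solution controls its later values. Their estimate is an interior one, which needs an oscillation bound and some room before the lateral boundary. Estimate (4) needs neither, so it reaches $\partial\Omega$.

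## 3. Proof of Theorem 1

The only property of $\mathcal M^-$ that we need is immediate from its definition:
$$X\ge-Y\ \text{ and }\ Y\ge0\quad\Longrightarrow\quad-\mathcal M^-(X)\le\Lambda\operatorname{tr}Y. \tag{5}$$

### Step 1. A modulus

We choose a smooth, positive, nondecreasing function $\omega$ on $(0,\infty)$ such that, for all $s>0$,
$$\omega(s)\,h\!\left(\frac{\omega(s)}{\sqrt s}\right)\ge A\qquad\text{and}\qquad\Phi(s):=\int_0^s\frac{\omega(\sigma)}{\sigma}\,d\sigma<\infty. \tag{6}$$
We then set $\Psi(r)=4A\,\Phi(r^2)$.

If $h(s)=s^{p-2}$, take $\omega(s)=A^{1/(p-1)}s^{\beta/2}$. The first condition in (6) holds with equality, and $\Psi(r)=Mr^\beta$.

For general $h$, let $\omega_0(s)=s^{1/4}+A/h(s^{-1/4})$. This function is nondecreasing, and every $\omega\ge\omega_0$ satisfies the first condition in (6). By (2),
$$\int_0^1\frac{\omega_0(s)}s\,ds=4+4A\int_1^\infty\frac{d\sigma}{\sigma h(\sigma)}<\infty.$$
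To obtain smoothness, take $\omega(s)=\int\omega_0(\theta s)\kappa(\theta)\,d\theta$, where $\kappa\in C_c^\infty(1,2)$ is a probability density. Then $\omega$ is nondecreasing and $\omega_0(s)\le\omega(s)\le\omega_0(2s)$, so (6) holds.

### Step 2. A strict subsolution

Translate so that $y=0$, and let
$$P=\{(x,t):\ |x|^2<t<r^2\}\subset\Omega\times(0,\infty).$$
For $0<\varepsilon<r^2$, define
$$\phi(s)=\int_\varepsilon^s\frac{\omega(\sigma)+\varepsilon}{\sigma}\,d\sigma,\qquad\quad v(x,t)=\phi(t-|x|^2)-4A\,\phi(t)-\frac{\varepsilon}{r^2-t}.$$
We claim that
$$v_t-\mathcal M^-(D^2v)<|Dv|^2h(|Dv|)\qquad\text{in }P. \tag{7}$$

Write $w=t-|x|^2\in(0,t]$ and $m=\omega(w)+\varepsilon$, so that $\phi'(w)=m/w$. Since $\omega$ is nondecreasing, $\phi'(t)\ge m/t$ and $\phi''(w)\ge-m/w^2$. Therefore
$$v_t<\frac mw-\frac{4Am}t,\qquad Dv=-\frac{2m}{w}\,x,\qquad D^2v\ge-\frac m{w^2}\,\bigl(2wI+4\,x\otimes x\bigr).$$
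By (5) and the identity $w+|x|^2=t$,
$$v_t-\mathcal M^-(D^2v)<\frac m{w^2}\Bigl((1+2n\Lambda)w+4\Lambda|x|^2\Bigr)-\frac{4Am}{t}\le Amt\left(\frac1{w^2}-\frac4{t^2}\right).$$

If $w\ge t/2$, the last expression is at most $0$, and (7) follows.

If $w<t/2$, then $4|x|^2\ge t\ge w$, so $|Dv|^2\ge m^2t/w^2\ge\omega(w)^2/w$. By (6),
$$|Dv|^2h(|Dv|)\ge\frac{mt}{w^2}\;\omega(w)\,h\!\left(\frac{\omega(w)}{\sqrt w}\right)\ge\frac{Amt}{w^2},$$
and (7) follows again.

### Step 3. Minimizing $u-v$

Let $P_\varepsilon=P\cap\{t\ge\varepsilon\}$. The function $\phi$ is increasing, with $\phi(\varepsilon)=0$ and $\phi(0+)=-\infty$. Hence, on $P_\varepsilon$, we have $v\to-\infty$ uniformly as $w\to0$ or $t\to r^2$. Since $u$ is continuous on the compact set $\overline P$, the function $u-v$ attains its minimum over $P_\varepsilon$.

By (7) and the viscosity inequality (3), the minimum is not attained where $t>\varepsilon$. So it is attained where $t=\varepsilon$, and there $v\le0$. Thus
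$$u\ \ge\ v+\min_{|z|^2\le\varepsilon}u(z,\varepsilon)\qquad\text{in }P_\varepsilon.$$

Fix $(x,t)\in P$ and let $\varepsilon\to0$. For each $s>0$,
$$\phi(s)=\Phi(s)-\Phi(\varepsilon)+\varepsilon\log(s/\varepsilon)\longrightarrow\Phi(s).$$
We obtain
$$u(x,t)\ \ge\ u(0,0)+\Phi(t-|x|^2)-4A\,\Phi(t)\ \ge\ u(0,0)-\Psi(r).$$
By continuity, $u\ge u(0,0)-\Psi(r)$ on $\overline P$. This set contains every point $(x,r^2)$ with $|x|\le r$, which proves (4). ∎

The proofs of Theorems 1, A and B are now complete.

## 4. Complements

Nothing in this section is used above. From now on $\Omega$ is bounded and $u\in C(\overline\Omega\times[0,\infty))$ solves (1).

### 4.1. Loss on the whole boundary

For the Laplacian, [8, Theorem 4] shows that LOBC occurs on an $\varepsilon$-dense subset of $\partial\Omega$ once $\int_\Omega u_0\varphi_1$ exceeds a constant depending on $\varepsilon$. Iterating (4) gives the whole boundary, under a weaker largeness condition.

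**Proposition 2.** *Let $\Omega$ be connected and a union of open balls of a fixed radius $\rho$, as every bounded $C^2$ domain is. There is $M'=M'(\Omega,\Lambda,p)$ such that, if $\max u_0>M'$, then $u(\cdot,T)>0$ on all of $\overline\Omega$ for some $T>0$.*

*Proof.* By (4) and translation in time,
$$u(x,t+r^2)\ge u(y,t)-Mr^\beta\qquad\text{if } y\in\Omega,\quad |x-y|\le r\le d(y).$$
Call this a step of size $r$ from $y$ to $x$. It takes time $r^2$ and loses at most $Mr^\beta$. Start at time $0$ from a point $y\in\Omega$ where $u_0$ is maximal, and let $K=\{x\in\Omega:d(x)\ge\rho\}$.

First choose $z\in K$ with $y\in B_\rho(z)$, and put $a=\rho-|y-z|$. Move along the segment from $y$ to $z$ by steps of sizes $a,2a,4a,\dots$, stopping at $z$. Each size equals the current distance to $\partial B_\rho(z)$, so the steps are allowed. The total loss is at most $M\rho^\beta/(1-2^{-\beta})$.

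Next, $K$ lies in a compact connected set $K'\subset\Omega$. Let $r_0=\min_{K'}d$, and cover $K'$ by finitely many balls of radius $r_0/2$ centred in $K'$. By connectedness there is $N=N(\Omega)$ such that any point of $K$ can be reached from any other in exactly $N$ steps of size $r_0$. Steps that stay in place are allowed.

Finally, every point of $\overline\Omega$ is reached from $K$ in one step of size $\rho$. The total time does not depend on the endpoint, and the total loss is bounded by a constant $M'(\Omega,\Lambda,p)$. ∎

### 4.2. Sharpness and short times

Part (a) below shows that the criterion $u_0(y)>M\,d(y)^\beta$ is sharp up to the value of the constant. It uses the well-known one-dimensional singular steady state. Part (b) is the short-time result [10, Theorem 1.1]. It is included for completeness and, as in [10], is proved by an exterior-sphere barrier.

**Proposition 3.**

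(a) *If $\Omega$ is convex and $u_0\le c\,d^\beta$, where $c=\beta^{-1}\bigl(\Lambda/(p-1)\bigr)^{1/(p-1)}$, then $u=0$ on $\partial\Omega\times[0,\infty)$.*

(b) *If $\Omega$ satisfies the exterior sphere condition with radius $\rho$, then $u=0$ on $\partial\Omega\times[0,\tau]$ for some $\tau>0$ depending only on $n,\Lambda,p,\rho$ and $\|Du_0\|_\infty$.*

*Proof.* The boundary condition in the viscosity sense says that the subsolution inequality also holds at boundary points where $u>0$, and the supersolution inequality at boundary points where $u<0$.

Suppose that $V$ is smooth near $\overline\Omega\times[0,\tau]$ and that, on this set,
$$V\ge0,\qquad V(\cdot,0)\ge u_0,\qquad V_t-\Lambda\Delta V\ge|DV|^p. \tag{8}$$
We claim that $0\le u\le V$ there. If $u-V-\varepsilon/(\tau-t)$ were positive somewhere, it would have a positive maximum at a point with $0<t<\tau$. At that point $u>0$, so the subsolution inequality applies. This contradicts (8), because $\mathcal M^-(D^2V)\le\Lambda\Delta V$. In the same way, $u+\varepsilon/(\tau-t)$ has no negative minimum. Letting $\varepsilon\to0$ proves the claim.

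Now fix $x_0\in\partial\Omega$.

(a) Let $\ell$ be the affine function that equals, on $\overline\Omega$, the distance to a supporting hyperplane at $x_0$. Then $\ell\ge d$ on $\overline\Omega$. For $\eta>0$, the function $V=c(\ell+\eta)^\beta$ solves $-\Lambda\Delta V=|DV|^p$, so it satisfies (8) for every $\tau$. Hence $0\le u(x_0,t)\le c\eta^\beta$. Let $\eta\to0$.

(b) Let $B_\rho(z)$ be an exterior ball at $x_0$. Put $s=|x-z|-\rho$ and $L=1+\|Du_0\|_\infty$, so that $u_0\le Ld\le Ls$ on $\overline\Omega$. For $\eta>0$, let $\tau=\eta^2/\Lambda$ and
$$V=L\Bigl(1+\frac t\tau\Bigr)\Bigl(s+\eta\bigl(1-e^{-s/\eta}\bigr)\Bigr).$$
For $0\le t\le\tau$ we have $V\ge Ls$, $|DV|\le4L$ and
$$V_t-\Lambda\Delta V\ \ge\ \frac{\Lambda L}\eta\Bigl(\frac s\eta+e^{-s/\eta}\Bigr)-\frac{4\Lambda L(n-1)}\rho\ \ge\ \frac{\Lambda L}{\eta}-\frac{4\Lambda L(n-1)}\rho.$$
Choose $\eta$ so small that the right side is at least $(4L)^p$. Then (8) holds, and $0\le u(x_0,t)\le V(x_0,t)=0$ for $t\le\tau$. ∎
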